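# Exact Best of Both Worlds in $K$-Armed Bandits

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that one bandit strategy can have minimax adversarial regret and also attain the exact Lai–Robbins constant on every stochastic instance. In fact, *any* strategy can be made asymptotically optimal at an additive adversarial cost $f(T)$, for any $f(T)\gg\log T$, and no smaller order of cost is possible. The transformation knows neither the horizon nor the scale of the losses. This closes the gap in the stochastic regime left open by Zimmert and Seldin, and proves a conjecture of Hadiji and Stoltz in a stronger, adversarial form.

We also determine the exact stochastic price of adversarial robustness for a general closed model of distributions on $[0,1]$: it is the Lai–Robbins constant of the model's convex hull. With side observations, robustness can cost an unbounded factor.

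## 1. Introduction

### 1.1 Setting

There are $K\ge2$ arms. In round $t$ the environment picks a loss vector $\ell_t\in[0,\infty)^K$. The learner picks an arm $A_t$ and observes $\ell_{t,A_t}$. Both choices may be random and may depend on the past, and they are conditionally independent given the past.

A *strategy* maps the history of (arm, loss) pairs to a distribution over arms. It knows neither the horizon nor an upper bound on the losses. Rewards in $[m,M]$, with $M$ known and $m$ unknown, correspond to losses in $[0,L]$ with $L=M-m$ unknown.

**Adversarial regret.** Let
$$\mathrm{Reg}_T(a)=\mathbb E\sum_{t\le T}(\ell_{t,A_t}-\ell_{t,a}).$$
For a strategy $B$, let $\rho_B(T,L,a)$ be the supremum of $\mathrm{Reg}_T(a)$ over all environments with losses in $[0,L]$. Its maximum over $a$ is the usual worst-case pseudo-regret. It bounds the expected regret against every oblivious sequence.

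**Stochastic regret.** An *instance* $\nu=(\nu_a)$ consists of compactly supported distributions on $[0,\infty)$, from which losses are drawn i.i.d. Let $\mu_a$ be their means, $\mu^*=\min_a\mu_a$ and $\Delta_a=\mu_a-\mu^*$. The regret is $R_T(\nu)=\mathbb E\sum_{t\le T}\Delta_{A_t}$. Write $\mu(P)$ for the mean of $P$, and define
$$\mathcal K_a=\inf\{\mathrm{KL}(\nu_a,P):\mu(P)<\mu^*\},\qquad C(\nu)=\sum_{a:\Delta_a>0}\frac{\Delta_a}{\mathcal K_a}.$$
The infimum is over distributions on an interval $[0,L]$ containing the support of $\nu_a$, and does not depend on $L$ [HS, Appendix E].

Every strategy with subpolynomial regret on all instances satisfies $\liminf R_T(\nu)/\log T\ge C(\nu)$ [LR, BK]. For Bernoulli arms, $\mathcal K_a$ is the Bernoulli divergence $\mathrm{kl}(\mu_a,\mu^*)$.

We use the duality formula of Honda and Takemura [HT]: if $\mu_a>\mu^*>0$, then
$$0<\mathcal K_a=\sup_{0<\lambda<1}\Gamma_a(\lambda,\mu^*),\qquad \Gamma_a(\lambda,b)=\int\log\Big(1-\lambda+\frac{\lambda x}{b}\Big)\,d\nu_a(x).\tag{1}$$
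If $\mu^*=0$, then $\mathcal K_a=\infty$.

### 1.2 What was known

**Without adversarial guarantees.** The constant $C(\nu)$ is attained by the strategies of [HT], which need not know $L$. For known $L$, KL-UCB-switch [GHMS] attains it together with regret $O(L\sqrt{KT})$ over *stochastic* instances.

**With adversarial guarantees.** The minimax regret is $\Theta(L\sqrt{KT})$ [ACFS, AB]. Bubeck and Slivkins [BS] began the search for strategies that are optimal in both regimes.

Tsallis-INF [ZS] has both optimal rates for known $L$. For $L=1$ its leading gap-dependent term is $\sum_a\log T/\Delta_a$. This is about twice the lower bound for Bernoulli means near $1/2$, and exceeds it by an arbitrarily large factor on other instances. Zimmert and Seldin ask whether the factor 2 can be closed.

Ito, Tsuchiya and Honda [ITH] obtain variance-dependent bounds, again with a factor of about 2 for small gaps. The black-box reductions of [DWZ] and the recent first-order result [FO] also lose at least constant factors. To our knowledge, no strategy was known to attain $C(\nu)$ on all instances together with an $O(\sqrt T)$ adversarial bound, even for Bernoulli arms.

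**Unknown range.** Regret $O(L\sqrt{KT})$ is achievable without knowing the scale [HS, CZ]. Hadiji and Stoltz [HS] prove that if the reward upper bound $M$ is unknown, a scale-free $\sqrt T$ bound rules out logarithmic regret. If only $m$ is unknown, they conjecture that the optimal distribution-dependent and distribution-free bounds can hold together [HS, Appendix F].

### 1.3 New results

**Theorem 1.** Let $f:\mathbb N\to[0,\infty)$ satisfy $f(T)/\log T\to\infty$. For every strategy $B$ there is a strategy $B^+$, built only from $B$, $K$ and $f$, such that:

- **(a)** for all $T$, $L$ and $a$,
$$\rho_{B^+}(T,L,a)\le\rho_B(T,L,a)+Lf(T);$$
- **(b)** for every instance $\nu$, with any number of optimal arms,
$$\limsup_{T\to\infty}\frac{R_T(\nu)}{\log T}\le C(\nu).$$

The condition on $f$ is necessary.

In particular, any leading constant of $\sqrt T$ that an anytime adversarial strategy can achieve is compatible with exact stochastic optimality.

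**Corollary 2.** There is a strategy, depending only on $K$, such that
$$\max_a\mathrm{Reg}_T(a)\le L\big(4\sqrt{KT}+2+\log^2T\big)$$
for all $T$, all $L$ and all environments with losses in $[0,L]$, and such that $R_T(\nu)/\log T\to C(\nu)$ for every instance $\nu$.

This proves the conjecture of [HS], with an adversarial bound in place of a distribution-free one.

Next, let $\mathcal D$ be a weakly closed set of distributions on $[0,1]$. Let $\operatorname{co}\mathcal D$ be the set of all mixtures of its elements, which is convex and weakly compact. A *$\mathcal D$-environment* picks $P_{t,a}\in\mathcal D$ in each round and draws $\ell_{t,a}\sim P_{t,a}$. It is *oblivious* if the $P_{t,a}$ are fixed in advance. Define $C_{\mathcal D}(\nu)$ and $C_{\operatorname{co}\mathcal D}(\nu)$ like $C(\nu)$, with $P$ restricted to the indicated set.

**Theorem 3 (the exact price of robustness).**

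- **(a)** If a strategy has worst-case regret $o(T)$ over oblivious $\mathcal D$-environments, then for every $\nu\in\mathcal D^K$,
$$\liminf_{T\to\infty} R_T(\nu)/\log T\ge C_{\operatorname{co}\mathcal D}(\nu).$$
- **(b)** Some strategy has regret $O(\sqrt{KT})$ in all $\mathcal D$-environments and satisfies $R_T(\nu)/\log T\to C_{\operatorname{co}\mathcal D}(\nu)$ for every $\nu\in\mathcal D^K$ with $\mu^*>\min_{P\in\mathcal D}\mu(P)$.

Part (a) does not assume subpolynomial stochastic regret. Robustness is thus free in convex models, but it can be expensive in others.

For example, let $\mathcal D$ consist of the laws of $\mathrm{Bin}(n,p)/n$, and take two arms with $p=1/2$ and $p=1$. The infimum of the divergence is $n\log2$ over $\mathcal D$ and $\log2$ over $\operatorname{co}\mathcal D$. Hence $C_{\operatorname{co}\mathcal D}(\nu)=n\,C_{\mathcal D}(\nu)$.

Section 6 gives a variant that also keeps a finite-time gap-dependent bound. Section 7 shows that Theorem 1 fails with side observations.

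**Scope.** The lower-order terms in Theorem 1(b) are very large, and we make no claim of practicality. The use of pseudo-regret is unavoidable: logarithmic stochastic regret is incompatible with $\tilde O(\sqrt T)$ hindsight regret against adaptive adversaries [AC].

### 1.4 The idea

Suppose the learner's average loss is about $b$ and arm $a$ looks worse. Sample $a$ with probability $p$, and let $W$ be a small deposit plus the importance-weighted estimate of $\sum_t(\ell_{t,a}-b)$. If we choose $p=b/(\lambda W)$, then observing a loss $x$ changes $W$ to
$$W+\frac{x-b}{p}=W\Big(1-\lambda+\frac{\lambda x}{b}\Big).$$
The estimator is therefore the wealth of a Kelly gambler [Ke]. This has two consequences.

- The wealth is never negative. By unbiasedness, no adversary can make arm $a$ beat $b$ by more than the deposit, in expectation.
- On i.i.d. data with $b\approx\mu^*$, formula (1) says that $\log W$ grows by $\mathcal K_a$ per sample. Sampling effectively stops once $W\approx T$, which takes $\log T/\mathcal K_a$ samples.

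Some ingredients are borrowed. The betting interpretation of (1) is used for stochastic bandits in [AJK]; see also [EV]. Monitoring discarded arms, and paying for detection delays with negative regret, goes back to [BS, AC]. Giving a sleeping arm the learner's own loss is the specialists trick [FSSW].

## 2. The strategy $B^+$

Fix an integer $T_0\ge1$ and a nondecreasing sequence of integers $g_k\to\infty$ with $2\le g_k\le k+1$. They are chosen from $f$ and $K$ in Section 3. For $k\ge1$ set
$$n_k=2^k,\qquad m_k=g_k^2n_k,\qquad D_k=\lceil e^{g_kn_k}\rceil,\qquad F_k=\lceil e^{n_k/g_k^3}\rceil.$$

One copy of $B$ runs throughout. In each round we draw $I_t$ from its current distribution $q_t$. There are two kinds of rounds, and the kind is decided before $I_t$ is drawn.

- In a **forced round**, we play a prescribed arm and report $(I_t,0)$ to $B$.
- In a **regular round with awake set $S$**, we independently draw $J_t$ from $q_t$ conditioned on $S$ (uniformly on $S$ if $q_t(S)=0$). We play $A_t=I_t$ if $I_t\in S$, and $A_t=J_t$ otherwise. We report $(I_t,\ell_{t,A_t})$ to $B$.

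Each arm has a *wealth* $W_a$, initially $0$ and never reset. The first $T_0$ rounds are regular with all arms awake. Then we run phases $k=1,2,\dots$ as follows, omitting the index $k$.

**1. Calibration.** Play each arm in $n$ forced rounds. Let $\hat\nu_a$ be the empirical distribution of these $n$ losses and $\hat\mu_a$ its mean. Let $H$ be the largest of the $Kn$ losses. Set
$$b=\min_a\hat\mu_a+H/g,\qquad S=\{a:\hat\mu_a\le b\}.$$
If some arm lies outside $S$, then $H>0$ and so $b>0$. For each $a\notin S$, choose $\lambda_a\in[1/g,1-1/g]$ maximizing $\int\log(1-\lambda+\lambda x/b)\,d\hat\nu_a(x)$, and put
$$e_a(x)=1-\lambda_a+\lambda_ax/b,\qquad\kappa_a=\lambda_a/b.$$

**2. Verification.** Play each arm of $S$ in $m$ further forced rounds. *Abort* if two of these fresh empirical means differ by more than $H/g$.

**3. Exploitation.** At the start of this stage, deposit $b$ into $W_a$ for each $a\notin S$. Then repeat the following for $D$ rounds.

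- Select at most one arm to *audit*, selecting each $a\notin S$ with probability
$$p_{t,a}=\frac1{K+\kappa_aW_a}.$$
- If $a$ is audited, play it in a forced round and multiply $W_a$ by $e_a(\ell_{t,a})$. If no arm is audited, play a regular round with awake set $S$.
- *Abort* if (i) some arm has been audited $m$ times in this stage, or (ii) the sum of $\ell_{t,A_t}-b$ over the regular rounds of this stage exceeds $mH$.

**4. Fallback.** An abort jumps to this stage, which is otherwise skipped. Play $F$ regular rounds with all arms awake.

Arm $a$ is *asleep* at time $t$ if $t$ lies in an exploitation stage with $a\notin S$. This is determined before round $t$. Each phase has bounded length, so every phase is eventually reached.

## 3. Adversarial analysis

Fix an environment with losses in $[0,L]$, an arm $a$ and a horizon $T$.

**Lemma 4.** We have
$$\mathbb E\sum_{t\le T}\mathbf 1\{t\text{ regular},\ a\text{ not asleep}\}\,(\ell_{t,A_t}-\ell_{t,a})\le\rho_B(T,L,a).$$

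*Proof.* In forced rounds put $\tilde\ell_t=0$. In a regular round with awake set $S$, put $\tilde\ell_{t,i}=\ell_{t,i}$ for $i\in S$ and $\tilde\ell_{t,i}=\ell_{t,J_t}$ for $i\notin S$.

The vector $\tilde\ell_t$ lies in $[0,L]^K$ and is independent of $I_t$ given the past. The loss reported to $B$ is $\tilde\ell_{t,I_t}$. So $B$ faces a legitimate environment, and
$$\mathbb E\sum_{t\le T}(\tilde\ell_{t,I_t}-\tilde\ell_{t,a})\le\rho_B(T,L,a).$$

Forced rounds contribute zero to this sum. A regular round with $a$ asleep contributes $\ell_{t,A_t}-\ell_{t,J_t}$. This has conditional mean zero, because $A_t$ and $J_t$ have the same conditional law. The remaining terms are those in the statement. ∎

**Lemma 5.** Let $E_k$ be the event that $a$ is asleep in some round $t\le T$ of phase $k$. Then
$$\mathbb E\sum_{t\le T}\mathbf 1\{a\text{ asleep}\}\,(\ell_{t,A_t}-\ell_{t,a})\le4KL\sum_km_k\,\mathbb P(E_k).$$

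*Proof.* Split each term as $(\ell_{t,A_t}-b)+(b-\ell_{t,a})$, where $b\le2L$ is the value in the current phase.

Consider the first part in one exploitation stage, truncated at $T$. By rule (ii), regular rounds contribute at most $mH+L$. By rule (i), audits contribute at most $(K-1)mL$. The total is at most $KmL+L$.

For the second part, let $Z_t$ indicate an audit of $a$ at time $t$. When $a$ is asleep, $Z_t$ has mean $p_{t,a}$ given the past and $\ell_t$. With $W_a$ denoting the wealth before the update,
$$\mathbb E\sum_{t\le T}\mathbf 1\{a\text{ asleep}\}(b-\ell_{t,a})=\mathbb E\sum_{t\le T}Z_t\,(K+\kappa_aW_a)(b-\ell_{t,a}).$$
The terms $Z_tK(b-\ell_{t,a})$ sum to at most $2KmL$ per stage. For the others, use
$$\kappa_aW_a(b-x)=W_a-W_ae_a(x).\tag{2}$$
They telescope to the total deposits minus the final wealth. Wealth is nonnegative, so this is at most $2L$ for each stage in which $a$ sleeps.

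Finally, $3KmL+3L\le4KmL$. ∎

**Proof of Theorem 1(a).** For $T\le T_0$, the strategy coincides with $B$. Let $T>T_0$, and let $k(T)$ be the last phase started by time $T$.

The rounds not covered by Lemmas 4 and 5 are forced, and phase $k$ has at most $3Km_k$ forced rounds. Since $m_{k+1}\ge2m_k$,
$$\mathrm{Reg}_T(a)\le\rho_B(T,L,a)+7KL\,\mathbb E\sum_{k\le k(T)}m_k\le\rho_B(T,L,a)+14KL\,\mathbb E\,m_{k(T)}.$$

A completed phase $k$ lasts at least $\max(n_k,F_k)$ rounds. Hence $k(T)\le1+\log_2T$, and
$$g_{k(T)}\le\bar g:=g_{\lfloor1+\log_2T\rfloor}\le2+\log_2T.$$
If $k(T)\ge2$, then $F_{k(T)-1}\le T$, which gives $m_{k(T)}\le2\bar g^5\log T$. This bound also holds if $k(T)=1$, because $m_1=8$ and $T\ge2$. The additive cost is therefore at most
$$28KL\,\bar g^5\log T.\tag{3}$$

Since $f(T)/\log T\to\infty$, we can let $g_k\to\infty$ so slowly that (3) is at most $Lf(T)$ for all large $T$. Choose $T_0$ so that this holds for every $T>T_0$. ∎

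## 4. Stochastic analysis

Fix an instance with at least one suboptimal arm, since otherwise $R_T=0$. Let $L>0$ be the largest point of its supports, $O^*$ the set of optimal arms, and $\Delta$ the smallest positive gap.

For each $a\notin O^*$, fix a number $\gamma_a\in(0,\mathcal K_a)$, and put $\gamma=\min_{a\notin O^*}\gamma_a$. Implied constants may depend on these objects, on $(g_k)$ and on $T_0$.

Call a phase **good** if its calibration yields both of the following, and **bad** otherwise.

- **(G1)** $S=O^*$, $\ H\ge L/2$, and $b\ge\mu^*+L/(4g)$.
- **(G2)** For each $a\notin O^*$,
$$\kappa_a\ge\frac1{2gL},\qquad\frac1g\le e_a\le2g\ \text{ on }[0,L],\qquad\int\log e_a\,d\nu_a\ge\gamma_a.$$

The bound $e_a\ge1/g$ holds in bad phases too. Let $\beta_k$ be the probability that phase $k$ is bad, and $\alpha_k$ the probability that it aborts.

**Lemma 6.** $\beta_k=O\big(e^{-n_k/(32g_k^2)}\big)$.

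*Proof.* Consider the event that $H\ge L/2$ and that every empirical distribution function is uniformly within $1/(8g)$ of the true one. By the Dvoretzky–Kiefer–Wolfowitz–Massart inequality, it fails with probability at most
$$2Ke^{-n/(32g^2)}+(1-r)^n,\qquad r=\max_a\nu_a([L/2,L])>0.$$
It suffices to show that, for large $k$, this event makes the phase good.

On the event, integration by parts gives
$$\Big|\int\varphi\,d\hat\nu_a-\int\varphi\,d\nu_a\Big|\le\frac{\varphi(L)-\varphi(0)}{8g}\tag{4}$$
simultaneously for all continuous nondecreasing $\varphi$. Thus $|\hat\mu_a-\mu_a|\le L/(8g)$, and
$$\frac{3L}{8g}\le b-\mu^*\le\frac{9L}{8g}.\tag{5}$$
All optimal arms therefore lie in $S$. No other arm does once $10L/(8g)<\Delta$. This proves (G1).

Since $L/(2g)\le b\le2L$, the first two conditions of (G2) hold for every choice of $\lambda\in[1/g,1-1/g]$. By (4) and the definition of $\lambda_a$, every such $\lambda$ satisfies
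$$\int\log e_a\,d\nu_a\ge\Gamma_a(\lambda,b)-\frac{\log(2g^2)}{4g}.$$
If $\mu^*>0$, use (1) to fix $\lambda\in(0,1)$ with $\Gamma_a(\lambda,\mu^*)>\gamma_a$. By (5) and continuity in $b$, the right side exceeds $\gamma_a$ for large $k$. If $\mu^*=0$, take $\lambda=1/2$ and note that $\Gamma_a(1/2,b)\to\infty$ as $b\downarrow0$. ∎

**Lemma 7.** $\alpha_k=O\big(e^{-n_k/(32g_k^2)}\big)$.

*Proof.* By Lemma 6, we may condition on the past up to the end of a good calibration. There are three ways to abort.

*Verification.* All arms in $S$ have mean $\mu^*$. An abort requires some empirical mean to deviate by more than $L/(4g)$. By Hoeffding's inequality, this has probability at most $2Ke^{-n/8}$.

*Rule (ii).* In a regular round of the stage, the loss has conditional mean $\mu^*\le b-L/(4g)$. For $\theta=2/(gL)$, Hoeffding's lemma bounds the conditional expectation of $e^{\theta(\ell_{t,A_t}-b)}$ by
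$$\exp\big(\theta^2L^2/8-\theta L/(4g)\big)=1.$$
By Ville's inequality, rule (ii) fires with probability at most $e^{-\theta mL/2}=e^{-gn}$.

*Rule (i).* Fix $a\notin O^*$. Realize the losses at its successive audits as an initial segment of an i.i.d. sequence $X_1,X_2,\dots$ with law $\nu_a$. By (G2) and Hoeffding's inequality,
$$\mathbb P\Big(\sum_{i<m}\log e_a(X_i)<\frac{(m-1)\gamma}2\Big)\le\exp\Big(-\frac{(m-1)\gamma^2}{2\log^2(2g^2)}\Big).$$
Outside this event, an $m$-th audit can occur only in a round with $W_a\ge be^{(m-1)\gamma/2}$. Since $\kappa_ab\ge1/(8g^2)$, every such round has
$$p_{t,a}\le8g^2e^{-(m-1)\gamma/2}.$$
The probability that $a$ is audited in some round of the stage with $p_{t,a}$ this small is at most $8g^2De^{-(m-1)\gamma/2}$.

We have $m=g^2n$, $D\le2e^{gn}$ and $g\to\infty$. So both probabilities are at most $e^{-n}$ for large $k$. A union bound over $a$ finishes the proof. ∎

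We have $n_k/g_k^2\ge2^k/(k+1)^2$, and $F_k\le2e^{n_k/(64g_k^2)}$ for large $k$. Lemmas 6 and 7 therefore give
$$\sum_k(\alpha_k+\beta_k)\,\big(F_k+m_k(1+\log g_k)\big)<\infty.\tag{6}$$

The next lemma produces the exact constant.

**Lemma 8.** Let $a\notin O^*$, and let $\mathcal G$ be the set of rounds $t\le T$ in which $a$ is audited during a good phase. Then
$$\gamma_a\,\mathbb E|\mathcal G|\le\log T+O(\log\log T).$$

*Proof.* With $e_a$ always denoting the function of the current phase, define
$$U=\sum_{t\in\mathcal G}\log e_a(\ell_{t,a}),\qquad Y=\sum_{t\in\mathcal G}\frac1{p_{t,a}},\qquad V=\sum_{k\text{ bad}}m_k\log g_k.$$
The event $\{t\in\mathcal G\}$ and the current $e_a$ are jointly independent of $\ell_t$. Hence (G2) gives $\mathbb EU\ge\gamma_a\mathbb E|\mathcal G|$. Each round contributes at most $1$ to $\mathbb EY$, so $\mathbb EY\le T$. By (6), $\mathbb EV<\infty$.

Suppose $\mathcal G$ is nonempty, with first element $\sigma$ and last element $\tau$.

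- Round $\sigma$ is the first audit of $a$ in its stage. Just before it, $W_a\ge b\ge L/(4\bar g)$.
- Just before $\tau$, we have $W_a\le1/(\kappa_ap_{\tau,a})\le2\bar gLY$. Just after it, $W_a\le4\bar g^2LY$.
- In between, deposits only increase $W_a$. The audits in $\mathcal G$ multiply it by $e^U$, and those in bad phases by at least $e^{-V}$.

It follows that $e^{U-V}\le16\bar g^3Y$. So, whether or not $\mathcal G$ is empty,
$$U\le V+\log(1+16\bar g^3Y).$$
Take expectations, apply Jensen's inequality, and use $\bar g\le2+\log_2T$. ∎

**Proof of Theorem 1(b).** We split $R_T=\mathbb E\sum_{t\le T}\Delta_{A_t}$ by type of round. All terms lie in $[0,L]$.

*Initial and fallback rounds.* These cost at most $LT_0+L\sum_k\alpha_kF_k=O(1)$.

*Calibration.* Phase 1 costs $O(1)$. A phase $k\ge2$ starts by time $T$ only if phase $k-1$ aborted or $D_{k-1}\le T$.

The first case costs at most $KL\sum_{k\ge2}n_k\alpha_{k-1}=O(1)$. For the second, let $j$ be the largest index with $D_j\le T$. The cost is at most
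$$KL\sum_{k\le j+1}n_k\le4KLn_j\le\frac{4KL\log T}{g_j}=o(\log T).$$

*Verification, and audits in bad phases.* Verification costs nothing in a good phase. In bad phases, these rounds cost at most $2KL\sum_km_k\beta_k=O(1)$.

*Regular exploitation rounds.* Fix $a^*\in O^*$. Stages with $S\subseteq O^*$ cost nothing, and two cases remain.

If $a^*\notin S$, the phase is bad. Being asleep is determined by the past, so Lemma 5 gives
$$\mathbb E\sum_{t\le T}\mathbf 1\{a^*\text{ asleep}\}\Delta_{A_t}=\mathbb E\sum_{t\le T}\mathbf 1\{a^*\text{ asleep}\}(\ell_{t,A_t}-\ell_{t,a^*})\le4KL\sum_km_k\beta_k=O(1).$$
Thus the adversarial guarantee itself pays for wrongly discarding an optimal arm.

Otherwise, $S$ contains both $a^*$ and a suboptimal arm. For large $k$ we have $H/g\le\Delta/2$. Passing verification then requires some fresh empirical mean to deviate by at least $\Delta/4$. These stages cost at most
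$$O(1)+\sum_k2KL\,D_k\exp\Big(-\frac{g_k^2n_k\Delta^2}{8L^2}\Big)=O(1).$$

*Audits in good phases.* These are bounded by Lemma 8.

Altogether,
$$R_T(\nu)\le\sum_{a\notin O^*}\frac{\Delta_a}{\gamma_a}\log T+o(\log T).$$
The strategy does not depend on the $\gamma_a$, so we may let $\gamma_a\uparrow\mathcal K_a$. ∎

**Necessity of the condition on $f$.** Let $B$ always play arm 1, so that $\rho_B(T,1,1)=0$. Suppose $B^+$ satisfies (a) and (b). By (a), $R_T(\nu)\le f(T)$ on every Bernoulli instance where arm 1 is optimal. By (b), the Lai–Robbins lower bound applies, so $\liminf f(T)/\log T\ge C(\nu)$.

Take $\mu_1=1/2$ and all other means equal to $1/2+\varepsilon$. Then $C(\nu)\to\infty$ as $\varepsilon\downarrow0$. ∎

**Proof of Corollary 2.** Let $B$ be AdaFTRL with Tsallis entropy [HS, Theorem 23], playing uniformly until it sees a nonzero loss. The proof of that theorem shows that, on every path with losses in $[0,L]$,
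$$\sum_{t\le T}\Big(\ell_{t,I_t}-\frac{\ell_{t,a}\mathbf 1\{I_t=a\}}{q_{t,a}}\Big)\le4\Big(\sqrt K\sum_{t\le T}\frac{\ell_{t,I_t}^2}{\sqrt{q_{t,I_t}}}\Big)^{1/2}+2L.$$
Because this holds pathwise, it also holds in adaptive environments. Taking expectations, and using Jensen's inequality and $\sum_i\sqrt{q_{t,i}}\le\sqrt K$, gives
$$\rho_B(T,L,a)\le4L\sqrt{KT}+2L.$$
Apply Theorem 1 with $f(T)=\log^2T$. The matching stochastic lower bound is that of [LR, BK]. ∎

## 5. Proof of Theorem 3

### 5.1 The lower bound

We change the distribution of one arm partway through the game, in the spirit of [AC].

Fix a suboptimal arm $a$ and $P\in\operatorname{co}\mathcal D$ with
$$\delta:=\mu^*-\mu(P)>0,\qquad d:=\mathrm{KL}(\nu_a,P)<\infty.$$
If there is no such $P$, arm $a$ contributes zero to the claimed bound.

Fix an integer $r>4/\delta$. Let $Q$ be the environment that agrees with $\nu$, except that arm $a$ has law $P$ after time $t$. It is a mixture of oblivious $\mathcal D$-environments.

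Let $N$ count the pulls of $a$ in the window $(t,(r+1)t]$. For large $t$, the hypothesis gives, under $Q$,
$$t\ge\mathrm{Reg}_{(r+1)t}(a)\ge-t+\delta\,\mathbb E_Q[rt-N].$$
Hence $1-\mathbb E_QN/(rt)\le2/(\delta r)$.

The divergence between the laws of the history under $\nu$ and under $Q$ is $d\,\mathbb E_\nu N$. Apply data processing to $N/(rt)$, as in [GMS], and use $\mathrm{kl}(x,y)\ge(1-x)\log\frac1{1-y}-\log2$. This gives
$$d\,\mathbb E_\nu N\ge\Big(1-\frac{\mathbb E_\nu N}{rt}\Big)\log\frac{\delta r}2-\log2.$$
Therefore $\liminf_{t\to\infty}\mathbb E_\nu N\ge\log(\delta r/4)/d$.

Let $N_a(T)$ be the number of pulls of $a$ up to time $T$. Summing over the disjoint windows with $t=(r+1)^j$ yields
$$\liminf_{T\to\infty}\frac{\mathbb E_\nu N_a(T)}{\log T}\ge\frac{\log(\delta r/4)}{d\log(r+1)}.$$
Let $r\to\infty$, optimize over $P$, multiply by $\Delta_a$, and sum over $a$. ∎

### 5.2 The upper bound

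A *bet* is a triple $(e,\kappa,u)$, with $e:[0,1]\to(0,\infty)$ continuous and $\kappa>0$, such that
$$\int e\,dP-1\le\kappa\,(\mu(P)-u)\qquad\text{for all }P\in\operatorname{co}\mathcal D.\tag{7}$$

**Lemma 9.** There is a sequence of bets $(e^i,\kappa^i,u^i)$, depending only on $\mathcal D$, with the following property. Let $\pi$ be a distribution on $[0,1]$, let $v>\min_{P\in\mathcal D}\mu(P)$, and let
$$\gamma<\inf\{\mathrm{KL}(\pi,P):P\in\operatorname{co}\mathcal D,\ \mu(P)<v\}.$$
Then some $i$ satisfies $u^i>v$ and $\int\log e^i\,d\pi>\gamma$.

*Proof.* Fix $P_0\in\mathcal D$ with $\mu(P_0)<v$, and put
$$\Phi(u)=\min\{\mathrm{KL}(\pi,P):P\in\operatorname{co}\mathcal D,\ \mu(P)\le u\}.$$
We have $\mathrm{KL}(\pi,(1-\eta)P+\eta P_0)\le\mathrm{KL}(\pi,P)-\log(1-\eta)$. Letting $\eta\downarrow0$ shows that $\Phi(v)>\gamma$. By compactness and lower semicontinuity of $\mathrm{KL}$, some rational $u>v$ has $\Phi(u)>\gamma$.

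For $h\in C[0,1]$ and $\kappa>0$, define
$$\Psi(P;h,\kappa)=\int h\,d\pi+1-\int\exp(h)\,dP+\kappa(\mu(P)-u).$$
This is affine and continuous in $P$, and concave and continuous in $(h,\kappa)$. By the variational formula for $\mathrm{KL}$, its supremum over $(h,\kappa)$ is $\mathrm{KL}(\pi,P)$ if $\mu(P)\le u$, and $+\infty$ otherwise.

Sion's minimax theorem gives $(h,\kappa)$ with $\min_P\Psi>\gamma$. By uniform approximation, we may take $\kappa$ rational and $h$ a polynomial with rational coefficients. Let
$$c=\max_{P\in\operatorname{co}\mathcal D}\Big\{\int\exp(h)\,dP-\kappa(\mu(P)-u)\Big\}.$$
Taking $P=P_0$ shows that $c>0$. Then $(\exp(h)/c,\ \kappa/c,\ u)$ is a bet, and
$$\int h\,d\pi-\log c\ge\int h\,d\pi+1-c>\gamma.$$
Only countably many triples $(h,\kappa,u)$ can arise. ∎

We now change the calibration stage. Always set $H=1$. For $a\notin S$, choose $(e_a,\kappa_a)$ to maximize $\int\log e^i\,d\hat\nu_a$ among the bets with
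$$i\le g,\qquad u^i\ge b,\qquad\kappa^i\ge1/g,\qquad1/g\le e^i\le g.$$
If there is none, use $e_a(x)=(1+x/b)/2$ and $\kappa_a=1/(2b)$. In all cases $e_a\ge1/g$.

Take $B$ and $f$ as in Corollary 2, and read Sections 3 and 4 with $L=1$. Maximality of $L$ was used only to obtain $H\ge L/2$, which is now automatic. The particular form of $e_a$ was used in two places.

*In Lemma 5.* Given the past and the audit decision, $\ell_{t,a}$ has a law $P\in\operatorname{co}\mathcal D$. By (7) and $u^i\ge b$, or directly for the default choice,
$$\kappa_aW_a(b-\mu(P))\le W_a-W_a\int e_a\,dP.$$
So (2) holds as an inequality in conditional expectation, which is all that proof needs.

*In the proof of (G2) in Lemma 6.* Apply Lemma 9 with $\pi=\nu_a$, $v=\mu^*$ and any positive $\gamma_a$ below the infimum over $\operatorname{co}\mathcal D$. By (5), the resulting bet is eligible for all large $k$.

Consider the bets with $i\le g$ and $1/g\le e^i\le g$. By Hoeffding's inequality, all their empirical log-means, for all arms, are within $(\log g)/g$ of the true values, except with probability at most
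$$2Kg\,e^{-n/(2g^2)}=O\big(e^{-n/(32g^2)}\big).$$
Outside this event and the exceptional event of Lemma 6, the selected bet satisfies (G2) for large $k$.

The other steps are unchanged. They give adversarial regret $O(\sqrt{KT})$ and $\limsup R_T/\log T\le C_{\operatorname{co}\mathcal D}(\nu)$. Part (a) gives the limit. ∎

## 6. Keeping a finite-time logarithmic bound

**Theorem 10.** Assume that losses lie in $[0,1]$, and let $f$ be as in Theorem 1. There are a universal constant $c$ and a strategy with the following properties. Its adversarial regret is at most $c\sqrt{KT}+f(T)$ for all $T$. On every instance with a unique optimal arm, $R_T(\nu)/\log T\to C(\nu)$ and
$$R_T(\nu)\le c\sum_{a:\Delta_a>0}\frac{1+\log T}{\Delta_a}+f(T)\qquad\text{for all }T.$$

*Proof.* Tsallis-INF satisfies the two finite-time bounds without the term $f(T)$, for some universal constant [ZS, Theorem 1].

Modify Section 2 by setting $F_k=D_k$. In the initial stage and in each exploitation or fallback stage, let a fresh copy of Tsallis-INF on the awake set play the regular rounds. Each copy sees only its own rounds.

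Phase $k\ge2$ now starts by time $T$ only if $D_{k-1}\le T$. Each phase uses at most two copies, each for at most $T_k=\min(D_k,T)$ rounds. Since $g_kn_k$ at least doubles with $k$, summing over the phases that can start gives
$$\sum_k\sqrt{T_k}=O(\sqrt T),\qquad\sum_k(1+\log T_k)=O(1+\log T),$$
with universal constants. The initial copy runs for at most $T$ rounds.

A copy that stops early still obeys its bounds for horizon $T_k$. In the adversarial case, pad its losses with zeros. In the stochastic case, use $\Delta_{A_t}\ge0$.

Sum these bounds over the copies whose awake set contains the comparator, which in the stochastic case is the optimal arm. All other rounds are forced or have the comparator asleep. As in Section 3, they cost at most $f(T)$. This proves both finite-time bounds.

Section 4 uses only that a regular round plays an arm of the awake set. The one term that changes is the cost of fallback, which is now $\sum_k\alpha_k\,O(1+\log D_k)<\infty$. So $\limsup R_T/\log T\le C(\nu)$, and Theorem 3(a) gives the limit. ∎

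## 7. The theorem fails with side observations

Take arms $0,1,\dots,K$ with $K\ge10$. Arm $0$ reveals only its own loss, while each arm $a\ge1$ reveals the losses of all of $1,\dots,K$. Let $\nu$ give arm $0$ the constant loss $1/2$, and the other arms independent Bernoulli$(3/4)$ losses.

UCB-N has logarithmic regret on every instance with losses in $[0,1]$. On $\nu$, its $\limsup R_T/\log T$ is bounded independently of $K$ [CKLB].

**Theorem 11.** In this problem, every strategy with worst-case regret $o(T)$ against oblivious $[0,1]$-valued losses satisfies
$$\liminf_{T\to\infty}\frac{R_T(\nu)}{\log T}\ge\frac{s}{8\log9},\qquad s=\Big\lfloor\frac{\log(K/4)}{\log(7/3)}\Big\rfloor.$$

So robustness costs a factor $\Omega(\log K)$ here, although the model is convex.

*Proof.* For $a\ge1$, let $Q_a$ change arm $a$ to Bernoulli$(1/4)$ after time $t$. Let $E$ be the event that arms $1,\dots,K$ are played fewer than $s$ times in total during $(t,9t]$. Under $Q_a$,
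$$\mathrm{Reg}_{9t}(a)\ge-\frac t4+\frac{8t-s}4\,Q_a(E).$$
Hence $Q_a(E)\le1/4$ for all $a$ once $t$ is large.

Draw in advance the successive vectors to be revealed in this window. The event $E$ depends only on the first $t$ rounds, the learner's randomization, and the first $s$ of these vectors.

On these variables, let $\Lambda_a$ be the likelihood ratio of $Q_a$ to $\mathbb P_\nu$. Under $\nu$, the $\Lambda_a$ are independent, with mean $1$ and second moment $(7/3)^s$. Therefore
$$\mathbb P_\nu(E)\le\frac14+\frac12\,\mathbb E_\nu\Big|\frac1K\sum_a\Lambda_a-1\Big|\le\frac14+\frac12\sqrt{\frac{(7/3)^s}K}\le\frac12.$$
The window thus contributes at least $s/8$ to the regret under $\nu$. Sum over $t=9^j$. ∎
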